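\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Generic conformal Killing $2$-forms]{Classification of generic conformal Killing $2$-forms and their relation to c-projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a K\"ahler manifold of dimension greater than four, hermitian conformal Killing $2$-forms correspond to c-projectively equivalent metrics. We drop the K\"ahler assumption and find the local form of all Riemannian metrics of dimension $n\geq 8$ with nonzero Weyl tensor that admit a generic conformal Killing $2$-form. In even dimension there are exactly three families up to conformal change: the orthotoric K\"ahler metrics, the metrics of Kerr type, and a trigonometric family. In odd dimension the form becomes closed after a conformal change. We also determine the Einstein metrics with such a form for all $n\geq 6$. In even dimension they are Kerr-NUT-(A)dS or orthotoric K\"ahler-Einstein, so the Pleba\'nski-Demia\'nski metrics have no analog in this class.
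\end{abstract}

\maketitle

\section{Introduction}

The construction studied in this paper is given by \eqref{eq:gk} below. From a number $\kappa\in\{0,1,-1\}$ and $m$ functions of one variable it produces a $2m$-dimensional metric with two conformal Killing $2$-forms. For $\kappa=0$ we get K\"ahler metrics known from c-projective geometry, and for $\kappa=1$ the conformal classes of the higher-dimensional Kerr metrics. Our main result says that in general position nothing else can happen. We start with the definitions.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n$. A $2$-form $\psi$ is called \emph{conformal Killing} (also \emph{twistor} or \emph{conformal Killing-Yano}) if
\begin{equation}\label{eq:main}
\nabla_X\psi=X^\flat\wedge\alpha+i_X\beta
\end{equation}
for a $1$-form $\alpha$ and a $3$-form $\beta$. Then $\beta=\frac13d\psi$, and $\alpha$ is a constant multiple of the codifferential of $\psi$. If $(g,\psi)$ satisfies \eqref{eq:main}, so does $(\Omega^2g,\Omega^3\psi)$ for every positive function $\Omega$. We call such pairs \emph{conformally equivalent}.

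The equation goes back to Tachibana \cite{Tach}. It is overdetermined and of finite type \cite{Sem,GS}, and the basic problem is to find the metrics for which it has a solution. For $n=4$ this leads to conformally K\"ahler geometry \cite{Pont,Ambi}. For $n>4$, two large classes of solutions have been described.

In the first class $g$ is K\"ahler and $\psi$ is hermitian. Two K\"ahler metrics are \emph{c-projectively equivalent} if they have the same $J$-planar curves. Such pairs of metrics, hamiltonian $2$-forms and hermitian solutions of \eqref{eq:main} are three descriptions of one structure, see \cite[Appendix A]{ACG}, \cite{MS} and \cite[\S1.3]{MR}. Its local form was found by Apostolov, Calderbank and Gauduchon \cite{ACG}; in the nondegenerate case the metric is called \emph{orthotoric}. Matveev and Rosemann \cite{MR} listed the possible dimensions of the space of solutions.

In the second class $\psi$ is closed. This is the hidden symmetry of rotating black holes, see the survey \cite{FKK}. The local form is due to Krtou\v{s}, Frolov and Kubiz\v{n}\'ak \cite{KFK} and to Houri, Oota and Yasui \cite{HOY}.

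Further results concern forms of other degrees on K\"ahler manifolds \cite{NS} and symmetric spaces \cite{MS2}. If nothing is assumed about $g$ or $d\psi$, we know of no normal form in any dimension $n>4$. The closest result is by Mason and Taghavi-Chabert \cite{MT}. They showed that the Weyl tensor is algebraically special, and that the eigenspaces of $\psi$ define integrable complex structures provided certain components of $d\psi$ vanish.

Write $n=2m$ or $n=2m+1$. At each point, $\psi=\sum_{a=1}^m\lambda_a\,\xi_a\wedge\eta_a$ for orthonormal covectors $\xi_a,\eta_a$. Let $E_a$ be the plane spanned by the vectors dual to $\xi_a,\eta_a$. We call $\psi$ \emph{generic} at a point if there
\begin{itemize}
\item[(G1)] $\sum n_a\lambda_a\neq0$ for all integers $n_a$ with $0<\sum|n_a|\leq4$;
\item[(G2)] for all $a\neq b$, the differential of $\lambda_a/\lambda_b$ does not vanish on $E_b$.
\end{itemize}
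By (G1), the $\lambda_a$ and $E_a$ are smooth near the point. The conditions are conformally invariant, and they define an open dense subset in the space of $1$-jets satisfying \eqref{eq:main}. For closed $\psi$, (G2) is the usual requirement that the eigenvalues be functionally independent. We say that a metric is \emph{of Kerr type} if it has a closed generic solution of \eqref{eq:main}. These metrics are given explicitly in \cite{KFK,HOY}. The Einstein ones are the Kerr-NUT-(A)dS metrics of \cite{CLP}, including, for odd $n$, the limiting case in which $\bigoplus E_a$ is integrable.

We now give the construction. For $\kappa=0,1,-1$ put $s(x)=x,\ \sinh x,\ \sin x$ respectively, and let $V$ be the space of solutions of $y''=\kappa y$. In coordinates $x_1,\dots,x_m,t_1,\dots,t_m$ put
$$s_{ab}=s(x_a-x_b),\qquad s'_{ab}=s'(x_a-x_b),\qquad \Delta_a=\prod_{b\neq a}s_{ab},\qquad\sigma=x_1+\dots+x_m,$$
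$$\vartheta_a=\sum_{k=1}^m\Pi_{ak}\,dt_k,\qquad\text{where}\quad\sum_{k=1}^m\Pi_{ak}\,z^{k-1}=\prod_{b\neq a}\big(s'(x_b)+z\,s(x_b)\big).$$
Given functions $F_a(x_a)$ and $\ell\in V$, on a domain where all $F_a\Delta_a$ are positive we define
\begin{equation}\label{eq:gk}
g_\kappa=\sum_{a=1}^m\Big(\frac{\Delta_a}{F_a}\,dx_a^2+\frac{F_a}{\Delta_a}\,\vartheta_a^2\Big),\qquad
\psi_\ell=\sum_{a=1}^m\ell\Big(x_a-\frac\sigma2\Big)\,dx_a\wedge\vartheta_a.
\end{equation}

\begin{thm}\label{thm:even}
Let $\psi$ be a conformal Killing $2$-form on a Riemannian manifold $(M,g)$ of dimension $n=2m\geq8$. Suppose that at a point $o$ the form $\psi$ is generic and the Weyl tensor is not zero. Then, near $o$, the pair $(g,\psi)$ is conformally equivalent to one of the pairs $(g_\kappa,\psi_\ell)$.

Conversely, for $m\geq3$ every $\psi_\ell$ is a conformal Killing form of $g_\kappa$, and it is generic on an open dense set unless $\ell$ is constant. For each $\kappa$, the $F_a$ can be chosen so that $g_\kappa$ has nonzero Weyl tensor and is not locally conformal to a metric \eqref{eq:gk} with a different $\kappa$.
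\end{thm}

Thus one generic solution forces the existence of a second solution and of $m$ commuting conformal vector fields. In odd dimension only one family remains.

\begin{thm}\label{thm:odd}
Let $n=2m+1\geq9$ and let $g,\psi,o$ be otherwise as in Theorem \ref{thm:even}. Then, near $o$, the pair $(g,\psi)$ is conformally equivalent to a pair whose $2$-form is closed. In particular, $g$ is conformal to a metric of Kerr type.
\end{thm}

\begin{rem}\label{rem:low}
We also prove both theorems for $n=6,7$ if $g$ is Einstein, or if $d\psi$ vanishes on $E_1\times E_2\times E_3$ near $o$. The remaining cases with $n=6,7$, and the case $n=5$, are left open. We make no claim about nongeneric forms, such as the fundamental $2$-forms of Sasakian or nearly K\"ahler manifolds. On conformally flat manifolds all solutions of \eqref{eq:main} are known \cite{Sem}.
\end{rem}

\subsection{Einstein metrics}
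The uniqueness theorems \cite{KFK,HOY} for the Kerr-NUT-(A)dS metrics assume $d\psi=0$. In dimension four this assumption matters: the Pleba\'nski-Demia\'nski metrics \cite{PD} have non-closed solutions of \eqref{eq:main} and form a larger family. Kubiz\v{n}\'ak and Krtou\v{s} \cite{KK} looked for a higher-dimensional version among conformal rescalings of metrics of Kerr type and obtained no new metrics. The next theorem needs neither closedness nor an ansatz.

\begin{thm}\label{thm:einstein}
Let $\psi$ be a conformal Killing $2$-form on a Riemannian Einstein manifold $(M,g)$ of dimension $n\geq6$. Suppose that at a point $o$ the form $\psi$ is generic and the Weyl tensor is not zero. Then one of the following holds near $o$:
\begin{itemize}
\item[(a)] $g$ is of Kerr type. The form $\psi$ is closed if $n$ is odd, and is the sum of a closed and a coclosed conformal Killing form if $n$ is even.
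\item[(b)] $n$ is even and $g$ is an orthotoric K\"ahler-Einstein metric.
\item[(c)] $n$ is odd, $\psi$ is coclosed, and $g=dr^2+w(r)^2h$ for an Einstein metric $h$ of Kerr type.
\end{itemize}
\end{thm}

\subsection{Relation to c-projective geometry and ideas of the proof}\label{sec:relation}
For $\kappa=0$, formula \eqref{eq:gk} is the orthotoric metric of \cite{ACG}. Its K\"ahler form is $\psi_\ell$ with $\ell=1$, and $\ell(u)=u$ corresponds to the hamiltonian $2$-form $\sum x_a\,dx_a\wedge\vartheta_a$. So by Theorem \ref{thm:einstein}, an even-dimensional Einstein metric satisfying its assumptions is either of Kerr type, or is K\"ahler and locally has a c-projectively but not affinely equivalent metric.

For $\kappa=1$, the solutions $\ell=e^{u}$ and $\ell=e^{-u}$ give a closed and a coclosed form for the metric $e^{\sigma}g_1$, as one sees from \eqref{eq:alphabeta} below. For $e^{-\sigma}g_1$ their roles are exchanged. It is known that orthotoric metrics are limits of metrics of Kerr type \cite{HHOY}. The case $\kappa=-1$ is a second real form of the case $\kappa=1$. A similar trichotomy occurs for ambitoric surfaces \cite{Ambi}.

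As in \cite{KFK,MT,HKWY}, we work in a frame of eigenvectors of $\psi$. The proof has two main steps. First we show that the condition on $d\psi$ assumed in \cite{MT} holds automatically: if it fails, the second Bianchi identity kills the Weyl tensor. Then we reduce the structure equations to an addition formula, whose solutions are $x$, $\sinh x$ and $\sin x$. In the Einstein case the exponent $(n-2)/m$ appears, and the argument uses that it differs from $1$. This fails for $n=4$, the dimension of the Pleba\'nski-Demia\'nski metrics.

\subsection{Organization of the paper}
Section \ref{sec:basics} contains the formulas for the connection and the curvature. In Section \ref{sec:construction} we prove the second part of Theorem \ref{thm:even}. Section \ref{sec:bianchi} carries out the first main step. Theorems \ref{thm:even} and \ref{thm:odd} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:einstein} in Section \ref{sec:einstein}.

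\section{Basic facts about generic conformal Killing $2$-forms}\label{sec:basics}

From now on $m\geq3$. All considerations are local, and $\psi$ is generic at every point.

\subsection{The connection in an adapted frame}
The indices $a,b,c$ run over $1,\dots,m$. The frame indices $i,j,k,l,p$ run over $\pm1,\dots,\pm m$, and also take the value $0$ if $n$ is odd. We call indices \emph{separated} if their absolute values are pairwise different.

Let $X_a,Y_a$ be dual to $\xi_a,\eta_a$ and put $e_{\pm a}=(X_a\mp\I Y_a)/\sqrt2$. For odd $n$, let $e_0$ be a unit vector field in the kernel of $\psi$. Put
$$\lambda_{-a}=-\lambda_a,\quad\lambda_0=0,\quad\theta_i=g(e_i,\cdot),\quad v_a=\theta_a\wedge\theta_{-a}=\I\xi_a\wedge\eta_a,\quad\omega_{ij}=g(\nabla e_i,e_j).$$
Then $\theta_i(e_j)=\delta_{i,-j}$ and $d\theta_i=\sum_p\omega_{i,-p}\wedge\theta_p$. We are free to rotate $e_a$ by a phase, and to exchange $e_a$ with $e_{-a}$, which changes the sign of $\lambda_a$.

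It is convenient to use $\phi=-\I\psi$, for which $\phi(e_i,\cdot)=\lambda_i\theta_i$. Below, $\alpha$ and $\beta$ denote the imaginary forms belonging to $\phi$, and $\beta_{ijk}=\beta(e_i,e_j,e_k)$. We have
$$(\nabla_X\phi)(e_i,e_j)=X(\lambda_i)\,\delta_{i,-j}+(\lambda_i+\lambda_j)\,\omega_{ij}(X).$$
Hence \eqref{eq:main} is equivalent to the following equations, in which $i,j$ are separated:
\begin{gather}
\alpha(e_j)=-e_j\lambda_j\ \ (j\neq0),\qquad\beta_{i,-i,j}=e_j\lambda_i,\label{eq:alphabeta}\\
\omega_{ij}=-\gamma_{ij}\theta_i+\gamma_{ji}\theta_j+\sum_{|k|\neq|i|,|j|}\frac{\beta_{ijk}}{\lambda_i+\lambda_j}\,\theta_{-k},\qquad\text{where }\gamma_{ij}=\frac{e_j\lambda_i-\alpha(e_j)}{\lambda_i+\lambda_j}.\label{eq:omega}
\end{gather}
Put $\tau_{ij}=\gamma_{ij}-\gamma_{-i,j}$ and $h_{ij}=\frac12(\gamma_{ij}+\gamma_{-i,j})$. From \eqref{eq:omega},
\begin{equation}\label{eq:twist}
d\theta_j(e_i,e_{-i})=-\tau_{ij}.
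\end{equation}
For $j\neq0$ we have $\gamma_{ij}=e_j\log|\lambda_i+\lambda_j|$, and therefore
\begin{equation}\label{eq:h}
h_{ij}=e_j\log|\lambda_j|-\frac{\lambda_i}{2\lambda_j}\,\tau_{ij},\qquad\tau_{ab}=e_bz_{ab},\quad\text{where }z_{ab}=z_{ba}=\log\Big|\frac{\lambda_a+\lambda_b}{\lambda_a-\lambda_b}\Big|.
\end{equation}
Thus (G2) means that $\tau_{ab}\neq0$ for all $a\neq b$. Note that $\tau_{-a,b}=-\tau_{ab}$, $\tau_{a,-b}=-\overline{\tau_{ab}}$ and $\tau_{a0}=-2\alpha(e_0)/\lambda_a$.

\subsection{The curvature}
We denote the Weyl tensor by $W$, and the Kulkarni-Nomizu product of $g$ with a symmetric tensor $P$ by $g\wedge P$. The next lemma is known in essence, see \cite{Tach,MT,KFK}.

\begin{lem}\label{lem:curv}
\emph{(a)} $W(e_i,e_j,e_k,e_l)=0$ unless the four indices form two pairs of opposite numbers.

\emph{(b)} If $g$ is Einstein, $\I\alpha$ is dual to a Killing vector field.

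\emph{(c)} If $\psi$ is closed, $\Ric(e_i,e_l)=0$ for $l\neq-i$.
\end{lem}
\begin{proof}
Differentiating \eqref{eq:main} gives
$$R(X,Y)\phi=Y^\flat\wedge\nabla_X\alpha-X^\flat\wedge\nabla_Y\alpha+i_Y\nabla_X\beta-i_X\nabla_Y\beta.$$
Evaluate this on $(Z,U)$ and add the same equation with the pairs $(X,Y)$ and $(Z,U)$ exchanged. The terms with $\beta$ add up to $d\beta=0$. We obtain that $\phi$, acting as a derivation on the curvature tensor, gives a nonzero constant times $g\wedge\mathrm{Sym}\nabla\alpha$. Taking Weyl parts, we get $(\lambda_i+\lambda_j+\lambda_k+\lambda_l)W(e_i,e_j,e_k,e_l)=0$, and (G1) gives (a). If $g$ is Einstein, $\phi$ therefore annihilates the whole curvature tensor, and (b) follows.

For (c), choose $k\neq0$ with $|k|\neq|i|,|l|$, put $X=e_i$, $Y=e_{-k}$ and evaluate on $(e_k,e_l)$. By (a), we get $\pm(\lambda_k+\lambda_l)\Ric(e_i,e_l)=(n-2)(\nabla_{e_i}\alpha)(e_l)$, with a sign independent of $k$. Now compare $k$ with $-k$.
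\end{proof}

An algebraic curvature tensor $R$ with property (a) will be called \emph{diagonal}. For such $R$ put $A_{ij}=R(e_i,e_j,e_{-i},e_{-j})$ for separated $i,j$, and $B_{ij}=R(e_i,e_{-i},e_j,e_{-j})$ for all $i,j$. These numbers are real and symmetric in $i,j$, and $A_{-i,-j}=A_{ij}$. For separated $i,j$, the $2$-forms $R_{ij}=R(e_i,e_j,\cdot,\cdot)$ and the first Bianchi identity read
\begin{equation}\label{eq:diag}
R_{ij}=A_{ij}\,\theta_i\wedge\theta_j,\qquad R_{i,-i}=-\sum_bB_{ib}\,v_b,\qquad B_{ij}=A_{ij}-A_{i,-j}.
\end{equation}

\subsection{The structure equations}
The following condition is conformally invariant:
\begin{equation}\label{eq:star}
\beta_{ijk}=0\quad\text{for all separated }i,j,k.
\end{equation}
Put $r_{ab}=X_bz_{ab}$ and $\chi_b=\frac12\sum_{c\neq b}X_c\big(\log|\lambda_c^2-\lambda_b^2|\big)\,\xi_c$.

\begin{lem}\label{lem:structure}
Suppose the $\lambda_a$ are constant along all $Y_b$ and $e_0$. If \eqref{eq:main} and \eqref{eq:star} hold, there are real $1$-forms $\rho_b$ with
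\begin{equation}\label{eq:structure}
d\xi_b=\chi_b\wedge\xi_b+\rho_b\wedge\eta_b,\qquad d\eta_b=\chi_b\wedge\eta_b-\rho_b\wedge\xi_b-\sum_{a\neq b}r_{ab}\,\xi_a\wedge\eta_a.
\end{equation}
For odd $n$, in addition
\begin{equation}\label{eq:theta0}
d\theta_0=\chi_0\wedge\theta_0+\mu\sum_a\lambda_a^{-1}\xi_a\wedge\eta_a,\qquad\chi_0=\sum_aX_a(\log|\lambda_a|)\,\xi_a,\quad\mu=-2\I\alpha(e_0).
\end{equation}
Conversely, for even $n$, \eqref{eq:structure} implies that $\sum\lambda_a\xi_a\wedge\eta_a$ is conformal Killing.
\end{lem}
\begin{proof}
By \eqref{eq:omega} and \eqref{eq:star},
\begin{equation}\label{eq:dtheta}
d\theta_j=\nu_j\wedge\theta_j+\sum_{a\neq|j|}\tau_{aj}v_a,\qquad\nu_j=\omega_{j,-j}+\sum_{|p|\neq|j|}\gamma_{jp}\theta_{-p}.
\end{equation}
For $j=0$ this is \eqref{eq:theta0}. For $j=b$ we have $\tau_{ab}=r_{ab}/\sqrt2$ and $\mathrm{Re}\,\nu_b=\chi_b$, since $\omega_{b,-b}$ and $\gamma_{b0}$ are imaginary. With $\rho_b=\mathrm{Im}\,\nu_b$ we get \eqref{eq:structure}.

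Conversely, define $\alpha,\beta$ by \eqref{eq:alphabeta} and \eqref{eq:star}. Define forms $\omega_{ij}$ by \eqref{eq:omega} and by $\nu_b=\chi_b+\I\rho_b$. They give a metric connection, which is torsion-free by \eqref{eq:structure}. So it is the Levi-Civita connection, and \eqref{eq:main} holds.
\end{proof}

\section{The metrics $g_\kappa$ and proof of the second part of Theorem \ref{thm:even}}\label{sec:construction}

Every $y\in V$ satisfies $y(u+\delta)=y(u)s'(\delta)+y'(u)s(\delta)$, and $s'^2-\kappa s^2=1$. Let $u_a=x_a-\sigma/2$ and $\lambda_a=\ell(u_a)$. For $a\neq b$ put $u=(u_a+u_b)/2$ and $\delta=(x_b-x_a)/2$. Then
\begin{equation}\label{eq:sumdiff}
\lambda_b+\lambda_a=2\ell(u)s'(\delta),\qquad\lambda_b-\lambda_a=2\ell'(u)s(\delta).
\end{equation}
Since $u$ does not depend on $x_b$, we obtain, writing $\partial_b=\partial/\partial x_b$,
\begin{equation}\label{eq:modelz}
\partial_bz_{ab}=1/s_{ab},\qquad\partial_b\log|\lambda_b^2-\lambda_a^2|=\partial_b\log|\Delta_a|.
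\end{equation}
The linear factors $s'(x_b)+zs(x_b)$ are pairwise nonproportional, so the matrix $\Pi$ is invertible by Lagrange interpolation. The addition formula for $y=s'+zs$ gives
\begin{equation}\label{eq:Pi}
\partial_a\Pi_{ak}=0,\qquad s_{ba}\,\partial_b\Pi_{ak}=s'_{ba}\Pi_{ak}-\Pi_{bk}\quad(b\neq a),
\end{equation}
and hence
\begin{equation}\label{eq:dvartheta}
d\vartheta_b=\sum_{a\neq b}\frac{1}{s_{ab}}\,dx_a\wedge(s'_{ab}\vartheta_b-\vartheta_a).
\end{equation}
Put $H_a=\sqrt{\Delta_a/F_a}$, $\xi_a=H_adx_a$ and $\eta_a=\vartheta_a/H_a$. By \eqref{eq:modelz} and \eqref{eq:dvartheta}, the equations \eqref{eq:structure} hold with
\begin{equation}\label{eq:modelrho}
r_{ab}=\frac1{s_{ab}H_b},\qquad\chi_b=\sum_{c\neq b}\partial_c(\log H_b)\,dx_c,\qquad\rho_b=-\frac{\partial_bH_b}{H_b^2}\,\eta_b.
\end{equation}
As $m\geq3$, the $u_a$ are independent functions. So for nonconstant $\ell$, (G1) holds on an open dense set, and (G2) holds there by \eqref{eq:modelz}. By Lemma \ref{lem:structure}, $\psi_\ell$ is conformal Killing. By linearity this is true for all $\ell\in V$.

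It remains to separate the three families. By \eqref{eq:omega}, \eqref{eq:dtheta} and \eqref{eq:modelrho}, $F_a''$ enters the curvature tensor only through a nonzero multiple of $F_a''(\xi_a\wedge\eta_a)^2$. If the component $B_{aa}$ of the curvature tensor changes by $\varepsilon$, the differences $B_{aa}-B_{bb}$ for $W$ change by $\frac{n-4}{n-2}\varepsilon$. So we can choose the $F_a$ such that the components $B_{aa}$ of $W$ are pairwise different near a given point. In particular $W\neq0$ there.

The stabilizer of $W$ in $\mathfrak{so}(2m)$ contains the Cartan subalgebra of rotations of the planes $E_a$. If it were larger, it would contain the $\mathfrak{su}(2)$ of a root. The corresponding reflection would exchange two planes and give $B_{aa}=B_{bb}$. Hence the conformal class determines the planes $E_a$.

The $E_b$-component of $[X_a,Y_a]$ is $r_{ab}Y_b$, so the conformal class also determines the $1$-forms $r_{ab}\xi_b=dx_b/s_{ab}$ up to sign. Comparing the forms for $(a,b)$ and $(b,a)$, we see that the $x_a$ are determined up to translations, signs and a common constant factor. Since $\partial_a^2s_{ab}=\kappa s_{ab}$, the sign of $\kappa$ is determined. This proves the second part of Theorem \ref{thm:even}.

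\section{How the Bianchi identity implies condition \eqref{eq:star}}\label{sec:bianchi}

Let $R$ be a diagonal tensor of the form $W-g\wedge P$. It differs from the curvature tensor by a Kulkarni-Nomizu product with $g$. So by the second Bianchi identity there are $2$-forms $C_i$ with
\begin{equation}\label{eq:bianchi}
dR_{ij}-\sum_p\omega_{i,-p}\wedge R_{pj}-\sum_p\omega_{j,-p}\wedge R_{ip}=\theta_i\wedge C_j-\theta_j\wedge C_i.
\end{equation}
If $g$ is Einstein and $R=W$, we can take $C_i=0$. For separated $i,j$, insert \eqref{eq:diag} and compute modulo $\theta_j$:
\begin{equation}\label{eq:bmod}
\omega_{ij}\wedge\big(R_{i,-i}+R_{j,-j}-A_{ij}\theta_i\wedge\theta_{-i}\big)+\sum_{|p|\neq|i|,|j|}(A_{ij}-A_{ip})\,\omega_{j,-p}\wedge\theta_i\wedge\theta_p\equiv\theta_i\wedge C_j.
\end{equation}
Let $i,j,k$ be separated. Evaluating \eqref{eq:bmod} on $(e_k,e_b,e_{-b})$ gives
\begin{equation}\label{eq:B1}
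\beta_{ijk}\,(B_{ib}+B_{jb})=0\qquad\text{for }b\notin\{|i|,|j|,|k|\}.
\end{equation}
For $k\neq0$, evaluating it on $(e_{-i},e_k,e_{-k})$ gives
\begin{equation}\label{eq:B2}
C_j(e_k,e_{-k})=-\gamma_{ij}(B_{ik}+B_{jk})+\gamma_{kj}(A_{ij}-A_{i,-k})-\gamma_{-k,j}(A_{ij}-A_{ik}).
\end{equation}
In particular,
\begin{equation}\label{eq:B3}
C_j(e_k,e_{-k})=\tau_{kj}(A_{ij}-A_{ik})\qquad\text{if }B_{ik}=B_{jk}=0.
\end{equation}
The left-hand side does not depend on $i$. Comparing $i$ with $-i$ and using (G2), we find for pairwise different $a,b,c$:
\begin{equation}\label{eq:B4}
B_{ac}=B_{bc}=0\quad\Longrightarrow\quad B_{ab}=0.
\end{equation}

\begin{lem}\label{lem:flat}
Suppose that for some $c$ the components $B_{ac}$ of $W$ vanish on an open set for all $a\neq c$. Then $W=0$ on this set.
\end{lem}
\begin{proof}
By \eqref{eq:B4}, $B_{ab}=0$ for all $a\neq b$. So $A_{ij}$ depends only on $|i|$ and $|j|$. A tensor $P$ which equals $p_ag$ on $E_a$ and $p_0g$ on $\mathbb{R}e_0$, and has no mixed terms, contributes $p_{|i|}+p_{|j|}$ to $A_{ij}$. We can therefore choose $P$ such that $R=W-g\wedge P$ has $A_{23}=0$ and $A_{i1}=0$ for all $i$.

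By \eqref{eq:B3} with $j=b\geq2$ and $k=1$, the number $A_{ib}$ does not depend on $i$, where $|i|\neq1,b$. By symmetry these numbers all equal $A_{23}=0$. So the only components of $R$ left are the $B_{aa}$, and \eqref{eq:B3} gives $C_a(e_b,e_{-b})=0$ for $a\neq b$.

Now \eqref{eq:bianchi} for $(i,j)=(a,-a)$ reads $-d(B_{aa}v_a)=\theta_a\wedge C_{-a}-\theta_{-a}\wedge C_a$. Evaluating on $(e_a,e_b,e_{-b})$ and using \eqref{eq:twist}, we get $B_{aa}\tau_{ba}=0$. Hence $R=0$. Thus $W=g\wedge P$, and being trace-free, $W$ vanishes.
\end{proof}

\begin{lem}\label{lem:key}
Suppose $W$ is nowhere zero. Then $\beta_{ijk}=0$ for all separated $i,j,k$, except possibly when $m=3$ and $\{|i|,|j|,|k|\}=\{1,2,3\}$. If $g$ is Einstein, there is no exception.
\end{lem}
\begin{proof}
Assume $\beta_{ijk}\neq0$ on an open set, and order the indices so that $i\neq0$. Outside the exceptional case there is an index $b\notin\{|i|,|j|,|k|\}$. For every such $b$, \eqref{eq:B1} applied to the three pairs among $i,j,k$ gives $B_{ib}=B_{jb}=B_{kb}=0$. Then $B_{ij}=B_{ik}=0$, by \eqref{eq:B4} and because $B_{i0}=0$. Lemma \ref{lem:flat} with $c=|i|$ gives $W=0$, a contradiction.

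Now let $g$ be Einstein and $m=3$. After changing signs we may assume $\beta_{123}\neq0$. For $\{j,k,l\}=\{1,2,3\}$ put $\Lambda_l=\lambda_j+\lambda_k$, $A_l=A_{jk}$ and $A'_l=A_{j,-k}$, where $R=W$. Take \eqref{eq:bmod} with $i=k$ and $C_j=0$, and evaluate it on $(e_{-k},e_k,e_l)$. After division by $\beta_{jkl}$ we get
\begin{equation}\label{eq:six}
\Lambda_k(B_{kk}+2A_l-A'_l)+\Lambda_l(A_l-A'_j)=0.
\end{equation}
If $n=6$, the vanishing of the trace of $W$ means
\begin{equation}\label{eq:trace}
B_{kk}=A_j+A'_j+A_l+A'_l.
\end{equation}

If $n=7$, the right-hand side has the additional term $A_{0k}$. In this case \eqref{eq:bmod} with $i=0$, evaluated on $(e_0,e_k,e_l)$, shows that $(A_{0k}-A_{0j})/\Lambda_l$ is the same for the three cyclic permutations $(j,k,l)$. The numerators add up to zero, while $\Lambda_1+\Lambda_2+\Lambda_3\neq0$ by (G1). So $A_{01}=A_{02}=A_{03}$. Adding a multiple of $g\wedge g$ to $W$ affects neither \eqref{eq:six} nor the $B_{jk}$, and in this way we achieve \eqref{eq:trace} for $n=7$ too.

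By \eqref{eq:trace}, equation \eqref{eq:six} becomes $\Lambda_k(A_j+3A_l+A'_j)+\Lambda_l(A_l-A'_j)=0$. Adding the equation with $k$ and $l$ exchanged, we obtain
$$(\Lambda_k+\Lambda_l)A_j+(\Lambda_k+3\Lambda_l)A_k+(3\Lambda_k+\Lambda_l)A_l=0,\qquad j=1,2,3.$$
The determinant of this system is $40\Lambda_1\Lambda_2\Lambda_3\neq0$. So all $A_j$ vanish, and then $(\Lambda_k-\Lambda_l)A'_j=0$ gives $A'_j=0$. Hence all $B_{jk}$ vanish, and Lemma \ref{lem:flat} again gives a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:even} and \ref{thm:odd}}\label{sec:proof}

By Lemma \ref{lem:key}, condition \eqref{eq:star} holds near $o$ under the assumptions of Theorems \ref{thm:even} and \ref{thm:odd} and of Remark \ref{rem:low}. In this section we use only \eqref{eq:star}, genericity and $m\geq3$.

\subsection{Choice of the frame and of the metric in the conformal class}

\begin{lem}\label{lem:Q}
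For pairwise different $a,b,c$, the ratio $\tau_{bc}/\tau_{ac}$ is real and
\begin{equation}\label{eq:Q}
\lambda_b\frac{\tau_{bc}}{\tau_{ac}}+\lambda_c\frac{\tau_{cb}}{\tau_{ab}}=\lambda_a.
\end{equation}
If $n$ is odd, then $e_0(\lambda_a/\lambda_b)=0$.
\end{lem}
\begin{proof}
Let $a,b,k$ be separated. By Lemma \ref{lem:curv}(a), the curvature form $d\omega_{bk}-\sum_p\omega_{b,-p}\wedge\omega_{pk}$ vanishes on $(e_a,e_{-a})$. In the sum only $p=\pm a$ contribute. By \eqref{eq:omega} and \eqref{eq:twist} we get
$$\gamma_{bk}\tau_{ab}-\gamma_{kb}\tau_{ak}+\gamma_{-a,b}\gamma_{ak}-\gamma_{ab}\gamma_{-a,k}=0,\qquad\text{that is,}\qquad\tau_{ab}(\gamma_{bk}-h_{ak})=\tau_{ak}(\gamma_{kb}-h_{ab}).$$
For $k\neq0$, \eqref{eq:h} gives $2\lambda_k(\gamma_{bk}-h_{ak})=(\lambda_k-\lambda_b)\tau_{bk}+\lambda_a\tau_{ak}$, and likewise with $b$ and $k$ exchanged. Substituting and dividing by $\lambda_k-\lambda_b$, we obtain \eqref{eq:Q} for $k=c$. For $k=-c$ we obtain the same equation with $\tau_{bc}/\tau_{ac}$ replaced by its conjugate, so this ratio is real.

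For $k=0$ the right-hand side equals $-\tau_{ab}\alpha(e_0)/\lambda_b$, and the equation reduces to $\tau_{ab}\,e_0\log|\lambda_b/\lambda_a|=0$.
\end{proof}

We can thus rotate each $e_b$ so that all $\tau_{ab}$ are real. By \eqref{eq:h}, all ratios of the $\lambda_a$ are then constant along the $Y_b$, and also along $e_0$. After a conformal change making $\lambda_1$ constant, Lemma \ref{lem:structure} applies.

\subsection{The coordinates $x_a$}

\begin{lem}\label{lem:coordinates}
In the situation of Lemma \ref{lem:structure}, $\rho_b$ is a multiple of $\eta_b$, and $\xi_b=H_bdx_b$ for certain functions $x_b,H_b$. The functions $\lambda_a$ and $H_a$ depend only on $x_1,\dots,x_m$. With $T_{ab}=\partial_bz_{ab}=H_br_{ab}$ we have, for pairwise different $a,b,c$,
\begin{gather}
\partial_c\log H_a^2=\partial_c\log|\lambda_c^2-\lambda_a^2|,\qquad\partial_c\log\frac{H_b^2}{H_a^2}=\frac{T_{ac}T_{cb}}{T_{ab}},\label{eq:H}\\
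\partial_cT_{ab}=0,\qquad\partial_b\log\Big|\frac{T_{ab}H_a^2}{H_b}\Big|=H_b\,\rho_b(Y_b).\label{eq:T}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{eq:structure}, $dv_a=2\chi_a\wedge v_a+\sum_{c\neq a}r_{ca}\,v_c\wedge\xi_a$. Differentiating \eqref{eq:dtheta} for $j=b$, we find
$$\sum_{a\neq b}r_{ab}\,(Z_{ab}-\I\rho_b)\wedge v_a\equiv0\mod\theta_b,\qquad Z_{ab}=d\log|r_{ab}|+2\chi_a-\chi_b+\sum_{c\neq a,b}\frac{r_{ac}r_{cb}}{r_{ab}}\,\xi_c.$$
Hence $Z_{ab}-\I\rho_b$ vanishes on $e_b$ and on $(E_a\oplus E_b)^\perp$. Both $Z_{ab}$ and $\rho_b$ are real, so
\begin{equation}\label{eq:Z}
Z_{ab}=\rho_b=0\ \text{ on }(E_a\oplus E_b)^\perp,\qquad Z_{ab}(X_b)=\rho_b(Y_b),\qquad Z_{ab}(Y_b)=-\rho_b(X_b).
\end{equation}
As $m\geq3$, we can vary $a$, and $\rho_b$ vanishes on $E_b^\perp$. The last equation says $Y_b\log|r_{ab}|=-\rho_b(X_b)$. On the other hand, differentiating $dz_{ab}=\sum_c(X_cz_{ab})\xi_c$ and evaluating on $(X_b,Y_b)$ gives $Y_b\log|r_{ab}|=\rho_b(X_b)$. So $\rho_b(X_b)=0$, and $\rho_b$ is a multiple of $\eta_b$.

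Now $d\xi_b=\chi_b\wedge\xi_b$. Therefore $\xi_b=H_bdx_b$ with $d\log|H_b|\equiv\chi_b$ modulo $\xi_b$. So $H_b$, like the $\lambda_a$, depends only on $x$, and the first equation in \eqref{eq:H} holds. By \eqref{eq:h} it implies
$$\partial_c\log(H_b^2/H_a^2)=(\lambda_aT_{ac}-\lambda_bT_{bc})/\lambda_c,$$
and by \eqref{eq:Q} this is the second equation in \eqref{eq:H}. Given this, the equations $Z_{ab}(X_c)=0$ and $Z_{ab}(X_b)=\rho_b(Y_b)$ become \eqref{eq:T}.
\end{proof}

\subsection{The addition formula}

\begin{lem}\label{lem:addition}
The coordinates $x_a$ and the signs of the $\lambda_a$ can be chosen so that $T_{ab}=1/s_{ab}$ for some $\kappa\in\{0,1,-1\}$.
\end{lem}
\begin{proof}
By \eqref{eq:H}, $T_{ac}T_{cb}/T_{ab}$ is skew in $a,b$. So the functions $Q_{ab}=-T_{ab}/T_{ba}$ satisfy $Q_{ac}Q_{cb}=Q_{ab}$. By \eqref{eq:T}, $Q_{ab}$ depends only on $x_a,x_b$. Hence $\partial_b\log|Q_{ab}|$ does not depend on $a$ and is a function of $x_b$ alone. It follows that $Q_{ab}=f_b(x_b)/f_a(x_a)$ for some functions $f_a$. Replacing $dx_b$ by $f_bdx_b$, we achieve $T_{ba}=-T_{ab}$.

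Since $z_{ab}=z_{ba}$, we now have $\partial_aT_{ab}=\partial_bT_{ba}=-\partial_bT_{ab}$. Thus $D_{ab}=1/T_{ab}$ is a function of $x_a-x_b$. Its derivative $D'_{ab}=\partial_aD_{ab}$ is symmetric in $a,b$. The right-hand side of the second equation in \eqref{eq:T} does not depend on $a$. Comparing $a$ with $c$ and using \eqref{eq:H}, we obtain
\begin{equation}\label{eq:add}
D_{ca}=D_{cb}D'_{ba}+D'_{cb}D_{ba}.
\end{equation}
Applying $\partial_b$ gives $D''_{ba}/D_{ba}=D''_{cb}/D_{cb}$. The two sides depend on $x_b-x_a$ and $x_c-x_b$ respectively. So they equal a constant $\kappa$, which is the same for all pairs.

Applying $\partial_c$ to \eqref{eq:add} gives $D'_{ca}=D'_{cb}D'_{ba}+\kappa D_{cb}D_{ba}$. Insert this and \eqref{eq:add} into $D_{cb}=D_{ca}D'_{ab}+D'_{ca}D_{ab}$. The result is $(D'_{ab})^2-\kappa D_{ab}^2=1$.

Multiplying all $x_a$ by one constant, we make $\kappa\in\{0,1,-1\}$. Then $D_{a1}=\pm s(x_a-x_1+\mathrm{const})$. We remove the constant by translating $x_a$, and the sign by changing the sign of $\lambda_a$. Finally, \eqref{eq:add} with $b=1$ gives $D_{ca}=s_{ca}$.
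\end{proof}

\subsection{End of the proof of Theorem \ref{thm:even}}\label{sec:endeven}
Equation \eqref{eq:Q} now reads $\lambda_as_{bc}+\lambda_bs_{ca}+\lambda_cs_{ab}=0$. This is the linear relation between the values of an element of $V$ at $u_a,u_b,u_c$. So there is a unique $\ell_x\in V$, depending smoothly on $x$, with $\lambda_a=\ell_x(u_a)$ for all $a$. By \eqref{eq:sumdiff},
$$z_{ab}=\log|\ell_x(u)/\ell'_x(u)|+\log|s'(\delta)/s(\delta)|.$$
The $\partial_b$-derivative of the second term is already $1/s_{ab}=T_{ab}$, and $u$ does not depend on $x_b$. Hence the Wronskian of $\ell_x$ and $\partial_b\ell_x$ vanishes. So $\ell_x$ is a positive function of $x$ times a fixed $\ell\in V$.

A conformal change by this function gives $\lambda_a=\ell(u_a)$. Lemmas \ref{lem:structure} and \ref{lem:coordinates} still apply, with the same $x_a$ and $T_{ab}$. By \eqref{eq:H} and \eqref{eq:modelz}, $H_a^2=\Delta_a/F_a(x_a)$ for some functions $F_a$. Then $\partial_b(T_{ab}H_a^2)=0$, and \eqref{eq:T} shows that \eqref{eq:modelrho} holds. By \eqref{eq:structure}, the forms $\vartheta_b:=H_b\eta_b$ satisfy \eqref{eq:dvartheta}.

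Write $\vartheta_a=\sum_k\Pi_{ak}\zeta_k$. By \eqref{eq:Pi} and \eqref{eq:dvartheta}, the $1$-forms $\zeta_k$ are closed, so $\zeta_k=dt_k$. We have shown that
$$\sum_a(\xi_a^2+\eta_a^2)=g_\kappa,\qquad\psi=\psi_\ell.$$
For even $n$ this completes the proof of Theorem \ref{thm:even}.

\subsection{End of the proof of Theorem \ref{thm:odd}}\label{sec:endodd}
Let $n$ be odd. Differentiate \eqref{eq:theta0} and evaluate on $(X_a,X_b,e_0)$. Every term except $d\chi_0\wedge\theta_0$ contains a factor $v_c$, so $d\chi_0=0$. Here $\chi_0=\frac12\sum_a(\ell'/\ell)(u_a)\,dx_a$, and $(\ell'/\ell)'=-\varepsilon/\ell^2$ for the constant $\varepsilon=\ell'^2-\kappa\ell^2$. Thus $d\chi_0=0$ means $\varepsilon(\lambda_a^{-2}-\lambda_b^{-2})=0$, that is, $\varepsilon=0$.

Since $\ell$ is not constant, $\kappa=1$ and $\ell$ is a multiple of $e^{\pm u}$. Replacing $x$ by $-x$ if necessary, we may take the sign $+$. For the metric $e^\sigma(g_1+\theta_0^2)$ the eigenvalues are $\mathrm{const}\cdot e^{x_a}$. By \eqref{eq:alphabeta} and \eqref{eq:star}, $\beta=0$ for this metric. Theorem \ref{thm:odd} is proved.

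For later use, note that now $\chi_0=\frac12d\sigma$. The derivative of \eqref{eq:theta0} shows that $d\mu\wedge\sum\lambda_a^{-1}\xi_a\wedge\eta_a$ is $\mu$ times a smooth form. Hence so is $d\mu$, and $\mu$ vanishes either everywhere or nowhere.

\section{Proof of Theorem \ref{thm:einstein}}\label{sec:einstein}

We first study an equation for the Ricci tensor of $g_\kappa$.

\begin{lem}\label{lem:ricci}
Let $U(\sigma)$ be a positive function such that $U,U',U''$ are linearly independent on every interval. Suppose that, for the metric $g_\kappa$, the tensor $\Ric+m\frac{U'}{U}\nabla d\sigma$ is at each point a linear combination of $g_\kappa$ and $d\sigma^2$. Then the Weyl tensor of $g_\kappa$ has $B_{ab}=0$ for $a\neq b$.
\end{lem}
\begin{proof}
Put $Z=\mathrm{grad}\,\sigma=\sum X_a/H_a$, $S=|Z|^2=\sum F_a/\Delta_a$ and $\partial=\sum\partial_a$. By \eqref{eq:structure} and \eqref{eq:modelrho},
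$$\mathcal{L}_Z\xi_a=q_a\xi_a+\sum_{b\neq a}\frac{s'_{ab}\,\xi_b}{s_{ab}H_aH_b},\qquad\mathcal{L}_Z\eta_a=q_a\eta_a+\sum_{b\neq a}\frac{\eta_b}{s_{ab}H_aH_b},$$
where $q_a=\chi_a(Z)+X_a(1/H_a)$. The off-diagonal coefficients are skew in $a,b$. So $\nabla d\sigma=\sum q_a(\xi_a^2+\eta_a^2)$, and $\nabla d\sigma(Z,\cdot)=\frac12dS$ gives $q_a=\frac12\partial_aS$.

The identity $s_{ab}/(s_{ca}s_{cb})=s'_{ca}/s_{ca}-s'_{cb}/s_{cb}$ shows that $\partial_a\partial_b(s_{ab}S)=0$, that is,
\begin{equation}\label{eq:EPD}
\partial_a\partial_bS-\kappa S=\frac{s'_{ab}}{s_{ab}}\,(\partial_aS-\partial_bS).
\end{equation}
By \eqref{eq:omega}, the mean curvature of $E_b$ in the direction $e_a$ is $-h_{ba}$. Together with \eqref{eq:EPD} this gives
$$(\mathrm{div}\,\nabla d\sigma)(\partial_a)=\partial_aq_a+\sum_{b\neq a}\frac{s'_{ab}}{s_{ab}}(q_a-q_b)=\tfrac12\partial_a(\partial S)-\tfrac{m-1}2\kappa S.$$
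The trace of $\nabla d\sigma$ is $\partial S$. By Bochner's formula, $\Ric(Z,\cdot)\equiv-\frac12d(\partial S)$ modulo $d\sigma$.

Inserting $Z$ into the assumption, we see that $\partial S-m\frac{U'}{U}S$ is a function of $\sigma$. Since $\partial\sigma=m$, it follows that
$$S=U(\sigma)\Psi+G(\sigma),$$
where $\Psi$ depends only on the differences $x_a-x_b$. Then \eqref{eq:EPD} takes the form $U''\Psi+U'\Psi_1+U\Psi_2=\kappa G-G''$, where $\Psi_1,\Psi_2$ also depend only on the differences. Differentiate along the level sets of $\sigma$. As $U,U',U''$ are linearly independent, $\Psi$ is constant.

So $S$ is a function of $\sigma$, and $\nabla d\sigma=q(\sigma)g_\kappa$. Hence $R(X,Y)Z$ is a multiple of $d\sigma(X)Y-d\sigma(Y)X$. By assumption $\Ric$ is now a combination of $g_\kappa$ and $d\sigma^2$, so $W(X,Y)Z$ has the same form. Being trace-free, it vanishes. Thus $0=W(e_a,e_{-a},e_b,Z)=B_{ab}\,e_b\sigma$, and $e_b\sigma\neq0$.
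\end{proof}

Let $g$ be as in Theorem \ref{thm:einstein}. We work in a connected neighborhood of $o$ where $W\neq0$. By Lemma \ref{lem:key} and Section \ref{sec:proof}, $g=f^{-2}g_\kappa$ for even $n$ and $g=f^{-2}(g_1+\theta_0^2)$ for odd $n$. We have to find the positive function $f$.

\emph{Step 1: $Y_bf=0$.} Apply \eqref{eq:B2} to the metric $g$, with $R=W$, $C_j=0$ and $(i,j,k)=(a,b,c)$. The $\tau_{ab}$ are real, so by \eqref{eq:h} all $\gamma_{\pm a,b}$ have the imaginary part of $e_b\log|\lambda_b|$. The imaginary part of \eqref{eq:B2} therefore gives $B_{bc}\,Y_b\lambda_b=0$ for all $c\neq b$. By Lemma \ref{lem:flat}, $Y_b\lambda_b=0$. The eigenvalue for $g$ is $\ell(u_b)/f$, so $Y_bf=0$.

\emph{Step 2: $n$ odd and $\mu\neq0$.} Let $g'$ be the metric of Section \ref{sec:endodd} for which the form is closed, and write $g=\tilde f^{-2}g'$. We use the frame of $g'$. The Einstein condition says that $\Ric(g')+(n-2)\nabla d\tilde f/\tilde f$ is proportional to $g'$. By Lemma \ref{lem:curv}(c), $\nabla d\tilde f$ vanishes on $(X_a,Y_a)$ and on $(Y_a,e_0)$. Computing $2\nabla d\tilde f=\mathcal{L}_{\mathrm{grad}\tilde f}\,g'$ from \eqref{eq:structure} and \eqref{eq:theta0}, with $Y_b\tilde f=0$, we find
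$$2\nabla d\tilde f(X_a,Y_a)=Y_aX_a\tilde f=\frac{\mu}{\lambda_a}\,e_0\tilde f,\qquad2\nabla d\tilde f(Y_a,e_0)=Y_ae_0\tilde f+\frac{\mu}{\lambda_a}\,X_a\tilde f.$$
So $\tilde f$ is constant, and we are in case (a).

From now on we assume $\mu=0$ if $n$ is odd. Then $\theta_0=e^{\sigma/2}dt_0$ for a function $t_0$. By \eqref{eq:twist}, $\alpha(e_0)=0$ for every metric in the conformal class. By Step 1, $f$ depends only on $x$ and, for odd $n$, on $t_0$.

\emph{Step 3: $f$ depends on $x$ only through $\sigma$.} Write $\lambda_a=\ell(u_a)$, $\lambda'_a=\ell'(u_a)$ and $f_a=\partial_af$. By \eqref{eq:alphabeta}, the Killing field $K$ of Lemma \ref{lem:curv}(b) is a combination of the $Y_a$, and
$$K_a:=\vartheta_a(K)=f^2\partial_a(\lambda_a/f)=\tfrac12f\lambda'_a-\lambda_af_a.$$
So $K=\sum_{k=1}^m K^k\partial/\partial t_k$, where the $K^k$ do not depend on $t_1,\dots,t_m$. The mixed components of $\mathcal{L}_Kg=0$ show that the $K^k$ are constant. Hence the $K_a$ do not depend on $t_0$, and they satisfy the equations \eqref{eq:Pi} in place of the $\Pi_{ak}$.

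The first of these equations gives $\partial_a^2f=\frac\kappa4f$. Using $\lambda_b=s'_{ba}\lambda_a+s_{ba}\lambda'_a$ and $\lambda'_b=s'_{ba}\lambda'_a+\kappa s_{ba}\lambda_a$, the second becomes
$$\frac{\lambda'_a}{2\lambda_a}(f_a-f_b)=\partial_a\partial_bf-\frac\kappa4f+\frac{s'_{ab}}{s_{ab}}(f_a-f_b).$$
The right-hand side is symmetric in $a,b$, so $(\lambda'_a\lambda_b+\lambda_a\lambda'_b)(f_a-f_b)=0$. In the notation of \eqref{eq:sumdiff}, the first factor is $2\ell(u)\ell'(u)$, which is not zero by (G1). Thus $f_a=f_b$. Denoting the derivative in $\sigma$ by a prime, we have $f''=\frac\kappa4f$.

For odd $n$ this gives $f=w(t_0)e^{\sigma/2}+c_0e^{-\sigma/2}$. Here $c_0$ is constant, because $K_a=c_0\lambda_ae^{-\sigma/2}$ does not depend on $t_0$.

\emph{Step 4: $L=f'/f$ does not depend on $\sigma$.} For even $n$, the Einstein condition implies that $\Ric(g_\kappa)+(n-2)L\,\nabla d\sigma$ is a combination of $g_\kappa$ and $d\sigma^2$. For odd $n$, restrict it to a slice $t_0=\mathrm{const}$ of the warped product $g_1+e^\sigma dt_0^2$. We get the same statement with $(n-2)L-\frac12$ in place of $(n-2)L$. So the equation of Lemma \ref{lem:ricci} holds with
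$$U=f^{N}\ \ (n\text{ even}),\qquad U=f^{N}e^{-\sigma/2m}\ \ (n\text{ odd}),\qquad N=\frac{n-2}m>1.$$
We have $(f^N)'=NLf^N$ and $(f^N)''=N\big((N-1)L^2+\frac\kappa4\big)f^N$. If $L$ is not constant, then $U,U',U''$ are linearly independent on every interval, and $B_{ab}=0$ for $g_\kappa$ and all $a\neq b$. These components are the same for the Weyl tensor and for the curvature tensor, and for odd $n$ the slices are totally geodesic. So in both cases Lemma \ref{lem:flat} gives $W=0$, a contradiction.

\emph{Step 5: conclusion.} Now $L^2=\kappa/4$, which excludes $\kappa=-1$. Let $n$ be even. If $\kappa=0$, then $f$ is constant and we are in case (b). If $\kappa=1$, then $g$ is a constant multiple of $e^{\pm\sigma}g_1$, and we are in case (a), see Section \ref{sec:relation}.

Let $n$ be odd. By Step 4, either $w=0$ or $c_0=0$. If $w=0$, then $g$ is a constant multiple of $g'$ and we are in case (a). If $c_0=0$, then $K=0$, so $\psi$ is coclosed, and
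$$g=w(t_0)^{-2}\big(dt_0^2+e^{-\sigma}g_1\big).$$
The metric $e^{-\sigma}g_1$ is of Kerr type. It is Einstein, being the fiber of an Einstein warped product over an interval. This is case (c), and Theorem \ref{thm:einstein} is proved.

\end{document}
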